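\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uX}{\underline{X}}

\begin{document}

\title{Bounded Denominators, Q-sequences, and Robust Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochster and Zhang proved that, in prime characteristic, the generic forcing
algebra of a tight closure relation is robust. We give a simpler proof. The
relation yields homomorphisms from the forcing algebra to a field, with bounded
denominators. By testing these on a free module over a power series ring, we
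reduce the theorem to a count of monomials. The proof uses neither
multiplicities nor earlier results on quasilength, and it treats modules and
ideals at the same time.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the theory of quasilength of Hochster and Huneke \cite{HH09}
and the description of tight closure that Hochster and Zhang \cite{HZ18}
obtained from it. Our aim is an elementary proof of that description.

Over a complete local domain of characteristic $p>0$, tight closure is detected
by the nonvanishing of the top local cohomology of a forcing algebra
\cite{Hoc94}. Robustness is a quantitative strengthening of this nonvanishing.
Elements $x_1,\dots,x_d$ of a ring $S$ form a \emph{Q-sequence} if, for each
$t\geq1$, at least $t^d$ cyclic factors killed by all the $x_j$ are needed to
filter $S/(x_1^t,\dots,x_d^t)$. An algebra over a complete local domain is
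\emph{robust} if all systems of parameters become Q-sequences in it. In every
characteristic there are sequences that have nonzero top local cohomology but
are not Q-sequences \cite[\S4]{HZ18}. The theorem of Hochster and Zhang says that
for generic forcing algebras in characteristic $p$ the two conditions agree.

The definitions are recalled in \S\ref{prel}. In \S\ref{crit} we give a criterion
for a sequence to be a Q-sequence, valid over any field. In \S\ref{charp} we
deduce the following result, which contains \cite[Theorems 1.1 and 6.1]{HZ18},
together with its analogue for modules.

\begin{thm}[Theorem \ref{main} and Corollary \ref{general}]
Let $R$ be a Noetherian ring of prime characteristic $p$, let
$I=(f_1,\dots,f_n)$ be an ideal, let $u\in R$, and put
\[S=R[Z_1,\dots,Z_n]/(u-f_1Z_1-\dots-f_nZ_n).\]
If $u\in I^*$, then $S$ is a robust $R$-algebra. If $(R,\fm)$ is a complete
local domain of dimension $d$, then
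\[u\in I^*\iff H^d_{\fm}(S)\neq0\iff S\text{ is robust}.\]
\end{thm}

The proof in \cite[\S6]{HZ18} first reduces to the case where $t$ is a power
of $p$. It then specializes a filtration with $h$ factors to $R^{1/q}$, clears
denominators, and interleaves the result with error terms to get a filtration
with $2h+1$ factors. The main terms are evaluated by Lech's limit formula for
multiplicities \cite{Lec57}, and the error terms are shown to be negligible
because they come from a ring of smaller dimension.

We keep two ideas from that proof: the specialization of the $Z_l$ by means of
the tight closure equations, and the weighting of the $i$th generator of a
filtration by the $i$th power of a denominator. What we change is the place
where the filtration is measured. In place of $R$ we use a \emph{free} module
$V$ over $K[[x_1,\dots,x_d]]$ that spans the fraction field of $R$. Although
$V$ need not be an $R$-module, this defect is one more bounded denominator, and
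it is cleared along with those of the $Z_l$. The filtration keeps its $h$
factors, and each has dimension at most
$(\operatorname{rank}V)\,q^d$. The reduction to powers of $p$, the interleaved
filtration, and both multiplicity estimates are replaced by the single inequality
\[(tq-e)^d\leq hq^d\qquad\text{with $e$ independent of $q$.}\]

Bounding quasilength from below by lengths after applying Frobenius goes back to
\cite{HH09}. Comparison with a free module over a Noether normalization, and
counting by initial monomials, are classical devices. Hochster and Strahan
\cite{HS26} have recently shown, using Lech's formula, that parameters are
Q-sequences in any local ring with a weakly lim Cohen--Macaulay sequence. The
theorem above does not reduce to such a statement by a change of rings: there are
robust forcing algebras that map to no local ring in which the given parameters
remain a system of parameters \cite[\S7]{HZ18}.

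In \S\ref{qu} we treat a question from \cite{HZ18} on tensor products and raise
another.

\section{Preliminaries}\label{prel}

Rings are commutative with identity, and local rings are Noetherian. For a
sequence $\ux=x_1,\dots,x_d$ we write $\ux^t$ for $x_1^t,\dots,x_d^t$.

\begin{defn}[Quasilength and Q-sequences]
Let $\ux$ be a sequence in a ring $S$. The \emph{quasilength} of $S/(\ux^t)$ is
the least number of factors in a filtration of this module by cyclic factors
killed by $(\ux)$. In terms of elements, it is the least $h\geq0$ for which
there are $s_1,\dots,s_h\in S$ with
\begin{equation}\label{filt}
x_js_i\in(\ux^t,s_1,\dots,s_{i-1})\ \text{ for all } i,j,
\qquad\text{and}\qquad 1\in(\ux^t,s_1,\dots,s_h).
\end{equation}
We call $\ux$ a \emph{Q-sequence} in $S$ if this least $h$ is $t^d$ for every
$t\geq1$. (This is equivalent to having content $1$ by
\cite[Theorem 2.4]{HH09}, but we shall not use content.)
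\end{defn}

\begin{rem}\label{easy}
(1) The $t^d$ monomials in $\ux$ with all exponents less than $t$, listed by
nonincreasing degree, satisfy \eqref{filt}. So the quasilength is at most $t^d$.
If $(x_1\cdots x_d)^{t-1}\in(\ux^t)$, then the first monomial can be omitted, and
$\ux$ is not a Q-sequence.

(2) Ring homomorphisms preserve \eqref{filt}. Hence $\ux$ is a Q-sequence in $S$
as soon as its image is one in some $S$-algebra.
\end{rem}

\begin{defn}[Robust algebras {\cite[\S5]{HZ18}}]
An algebra $S$ over a complete local domain $R$ is \emph{robust} if every system
of parameters of $R$ maps to a Q-sequence in $S$. An algebra $S$ over a
Noetherian ring $R$ is \emph{robust} if $D\otimes_RS$ is robust over $D$ whenever
$D$ is the quotient, by a minimal prime, of the completion of $R$ at a maximal
ideal.
\end{defn}

\begin{defn}[Forcing algebras and tight closure]\label{force}
Let $N\subseteq M$ be finitely generated modules over a Noetherian ring $R$, and
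let $u\in M$. Present $M/N$ as the cokernel of an $m\times n$ matrix $(a_{kl})$,
and let $(u_1,\dots,u_m)\in R^m$ represent the class of $u$. The corresponding
\emph{generic forcing algebra} for $(M,N,u)$ is
\[S=R[Z_1,\dots,Z_n]\Big/\Big(u_k-\sum_l a_{kl}Z_l:1\leq k\leq m\Big).\]
Suppose that $R$ has prime characteristic $p$. Then $u$ is in the \emph{tight
closure} $N^*_M$ if there is an element $\gamma\in R$, in no minimal prime, such
that for every large power $q$ of $p$ there are $z_{1,q},\dots,z_{n,q}\in R$ with
\begin{equation}\label{tc}
\gamma u_k^q=\sum_l a_{kl}^q\,z_{l,q}\qquad(1\leq k\leq m).
\end{equation}
This condition does not depend on the choices made \cite[\S8]{HH90}. For $M=R$
and $N=(f_1,\dots,f_n)$ one may take the matrix to be the single row
$(f_1,\dots,f_n)$.
\end{defn}

We use two textbook facts; see the Appendix and \S\S3.2, 3.5 of \cite{BH98}.
\begin{enumerate}
\item (Cohen) A complete local domain $R$ containing a field has a coefficient
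field $K$. For any system of parameters $\ux$, the subring $A=K[[\ux]]$ is a
formal power series ring in $\ux$, and $R$ is module-finite over $A$.
\item (Matlis) For such $A$, the module $E=H^d_{(\ux)}(A)$ satisfies
$\Hom_A(E,E)=A$, and $\Hom_A(W,E)\neq0$ for every nonzero $A$-module $W$.
\end{enumerate}
We also recall that, for an $A$-algebra $S$,
\[H^d_{(\ux)}(S)=S\otimes_AE=\varinjlim_t S/(\ux^t),\]
where the transition maps are multiplication by $x_1\cdots x_d$.

\section{Q-sequences and bounded denominators}\label{crit}

In this section $K$ is any field and $A=K[[X_1,\dots,X_d]]$. We start with the
count of monomials.

\begin{lem}\label{count}
For every nonzero $g\in A$ there is an integer $e$ such that, for all $n>e$, the
image of $gA$ in $A/(\uX^n)$ has $K$-dimension at least $(n-e)^d$.
\end{lem}

\begin{proof}
Let $X^\alpha$ be the lexicographically least monomial occurring in $g$, and let
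$e$ be its degree. Consider the $(n-e)^d$ series $gX^\beta$ with
$0\leq\beta_j<n-e$ for all $j$. Their least monomials $X^{\alpha+\beta}$ are
distinct and lie outside $(\uX^n)$. One of these monomials is therefore the least
monomial of any nontrivial $K$-linear combination of the series, so no such
combination is in $(\uX^n)$.
\end{proof}

\begin{prop}\label{criterion}
Let $L$ be a finite extension of the fraction field of $A$, and let
$\ux=x_1,\dots,x_d$ be elements of a ring $S$. Suppose that for infinitely many
positive integers $q$ we are given ring homomorphisms $\varphi_q\colon S\to L$
such that
\begin{enumerate}
\item $\varphi_q(x_j)=X_j^q$ for all $j$;
\item for each $s\in S$, the elements $\varphi_q(s)$ lie in a finitely generated
$A$-submodule of $L$ that does not depend on $q$.
\end{enumerate}
Then $\ux$ is a Q-sequence in $S$.
\end{prop}

\begin{proof}
Let $s_1,\dots,s_h$ satisfy \eqref{filt}. We must show that $h\geq t^d$. Let
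$V\cong A^r$ be the $A$-span of a basis of $L$ over the fraction field of $A$.
Every finitely generated $A$-submodule of $L$ is multiplied into $V$ by a nonzero
element of $A$. Write each membership in \eqref{filt} as a linear combination.
Finitely many coefficients $b\in S$ occur, so by (2) there is one nonzero
$c\in A$ with
\[c\,\varphi_q(b)V\subseteq V\qquad\text{for all these $b$ and all $q$.}\]

Fix $q$, write $\varphi=\varphi_q$, and define $A$-submodules of $L$ by
\[V_0=(\uX^{tq})V,\qquad V_i=V_{i-1}+c^i\varphi(s_i)V\quad(1\leq i\leq h).\]
If $s$ is a combination of $\ux^t,s_1,\dots,s_i$ with coefficients among the $b$,
then $c^{i+1}\varphi(s)V\subseteq V_i$. Indeed, term by term,
\[c^{i+1}\varphi(bx_j^t)V\subseteq X_j^{tq}V
\qquad\text{and}\qquad
c^{i+1}\varphi(bs_k)V\subseteq c^k\varphi(s_k)V\quad(k\leq i).\]
Thus \eqref{filt} becomes
\[X_j^q\,c^i\varphi(s_i)V\subseteq V_{i-1}\ \text{ for all } i,j,
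\qquad\text{and}\qquad c^{h+1}V\subseteq V_h.\]
By the first inclusion, multiplication by $c^i\varphi(s_i)$ maps $V/(\uX^q)V$,
which has dimension $rq^d$, onto $V_i/V_{i-1}$. By the second inclusion and
Lemma~\ref{count}, applied to $g=c^{h+1}$, we have for $tq>e$
\[r(tq-e)^d\ \leq\ \dim_K\frac{c^{h+1}V+V_0}{V_0}\ \leq\ \dim_K\frac{V_h}{V_0}
\ \leq\ hrq^d.\]
Here $e$ does not depend on $q$. Dividing by $rq^d$ and letting $q\to\infty$
gives $t^d\leq h$.
\end{proof}

\section{Robust forcing algebras in positive characteristic}\label{charp}

We now apply the criterion to forcing algebras, with the notation of
Definition~\ref{force}.

\begin{thm}\label{main}
Let $(R,\fm)$ be a complete local domain of dimension $d$ and characteristic
$p>0$, and let $S$ be a generic forcing algebra for $(M,N,u)$. The following are
equivalent.
\begin{enumerate}
\item[(a)] $u\in N^*_M$.
\item[(b)] $S$ is robust.
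\item[(c)] Some system of parameters of $R$ is a Q-sequence in $S$.
\item[(d)] $H^d_{\fm}(S)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b). Let $\ux$ be any system of parameters, let
$A=K[[\ux]]\subseteq R$, and let $L$ be the fraction field of $R$. For every
large power $q$ of $p$, the equations \eqref{tc} say that
\[y\mapsto y^q\quad(y\in R),\qquad Z_l\mapsto z_{l,q}/\gamma\]
defines a ring homomorphism $\varphi_q\colon S\to L$. It sends $x_j$ to $x_j^q$.
If $s\in S$ is represented by a polynomial of degree at most $\delta$, then every
$\varphi_q(s)$ lies in $\gamma^{-\delta}R$, which is a finitely generated
$A$-module. So $\ux$ is a Q-sequence in $S$ by Proposition~\ref{criterion}.

(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (d). Let $\ux$ be a system of parameters. If
$H^d_{\fm}(S)=\varinjlim S/(\ux^t)$ is zero, then the class of $1\in S/(\ux)$
vanishes at some stage, that is, $(x_1\cdots x_d)^{t-1}\in(\ux^t)S$ for some $t$.
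By Remark~\ref{easy}(1), $\ux$ is not a Q-sequence in $S$.

(d) $\Rightarrow$ (a). This implication is due to Hochster \cite{Hoc94}; we
include the argument. With $A$ and $E$ as in \S\ref{prel}, we have
\[0\neq\Hom_A(S\otimes_AE,E)\cong\Hom_A(S,A)\cong\Hom_R\bigl(S,\Hom_A(R,A)\bigr).\]
The finitely generated $R$-module $\Hom_A(R,A)$ is torsion-free, because every
nonzero element of $R$ has a nonzero multiple in $A$. It therefore embeds in a
free $R$-module, and we obtain a nonzero $R$-linear map $\theta\colon S\to R$.
After composing with multiplication by an element of $S$, we may assume that
$\gamma=\theta(1)\neq0$. Applying $\theta$ to the equations
$u_k^q=\sum_l a_{kl}^qZ_l^q$, which hold in $S$, gives \eqref{tc} with
$z_{l,q}=\theta(Z_l^q)$.
\end{proof}

\begin{cor}\label{general}
Let $R$ be a Noetherian ring of prime characteristic $p$, and let $u\in N^*_M$.
Then every generic forcing algebra $S$ for $(M,N,u)$ is robust. If $R$ is local,
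every system of parameters of $R$ is a Q-sequence in $S$.
\end{cor}

\begin{proof}
Let $D$ be the quotient, by a minimal prime, of the completion of $R$ at a
maximal ideal. Completion is flat, so by going down the kernel of $R\to D$ is a
minimal prime of $R$. Hence $\gamma$ has nonzero image in $D$, and the equations
\eqref{tc} remain a tight closure relation over $D$. Its generic forcing algebra
is $D\otimes_RS$, which is robust by Theorem~\ref{main}. If $R$ is local, choose
$D$ with $\dim D=\dim R$. A system of parameters of $R$ is then one of $D$, and
Remark~\ref{easy}(2) applies to $S\to D\otimes_RS$.
\end{proof}

Over a complete local domain, the \emph{robust closure} of $N$ in $M$ is obtained
by adjoining to $N$ all elements with a robust generic forcing algebra, and
repeating this until the submodule stabilizes \cite[\S5]{HZ18}.

\begin{cor}
Over a complete local domain of characteristic $p>0$, the robust closure of $N$
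in $M$ is $N^*_M$, and it is reached in one step.
\end{cor}

\begin{proof}
By Theorem~\ref{main} each step replaces a submodule by its tight closure, and
tight closure is idempotent \cite[\S8]{HH90}.
\end{proof}

\section{Related problems and a question}\label{qu}

The last question in \cite[\S8]{HZ18} asks whether a sequence that is a
Q-sequence in two generic forcing algebras is one in their tensor product. For
parameters in characteristic $p$, the version of the theorem for modules gives an
affirmative answer.

\begin{cor}
Let $R$ be a complete local domain of characteristic $p>0$, and let $S_1,S_2$ be
generic forcing algebras over $R$. If a system of parameters of $R$ is a
Q-sequence in both, then $S_1\otimes_RS_2$ is robust.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, the linear systems defining $S_1$ and $S_2$ satisfy
\eqref{tc}, with nonzero multipliers $\gamma_1$ and $\gamma_2$. The union of the
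two systems, in disjoint sets of variables, defines $S_1\otimes_RS_2$ and
satisfies \eqref{tc} with multiplier $\gamma_1\gamma_2$. Apply
Theorem~\ref{main} again.
\end{proof}

Our method does not address mixed characteristic, where it is open whether every
system of parameters of a local ring is a Q-sequence; see \cite{HS26}. In
characteristic $p$, the proof of Theorem~\ref{main} shows that
Proposition~\ref{criterion} has a converse for parameters in generic forcing
algebras. We do not know how far this extends.

\begin{question}
Let $S$ be a finitely generated algebra over a complete local domain $R$ of
characteristic $p>0$, and suppose that a system of parameters of $R$ is a
Q-sequence in $S$. Must there be homomorphisms $\varphi_q$ as in
Proposition~\ref{criterion}, for some $K$ and $L$?
\end{question}

\begin{thebibliography}{Hoc94}

\bibitem[BH98]{BH98}
{\sc W.~Bruns and J.~Herzog}: \emph{Cohen--Macaulay rings}, revised ed.,
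Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press,
1998.

\bibitem[Hoc94]{Hoc94}
{\sc M.~Hochster}: \emph{Solid closure}, Commutative algebra: syzygies,
multiplicities, and birational algebra, Contemp. Math., vol.~159, Amer. Math.
Soc., 1994, pp.~103--172.

\bibitem[HH90]{HH90}
{\sc M.~Hochster and C.~Huneke}: \emph{Tight closure, invariant theory, and the
Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[HH09]{HH09}
{\sc M.~Hochster and C.~Huneke}: \emph{Quasilength, latent regular sequences, and
content of local cohomology}, J. Algebra \textbf{322} (2009), 3170--3193.

\bibitem[HS26]{HS26}
{\sc M.~Hochster and O.~Strahan}: \emph{Parameters and lim CM sequences: the
Q-sequence conjecture and Lech's formula}, preprint, 2026, arXiv:2611.01439.

\bibitem[HZ18]{HZ18}
{\sc M.~Hochster and W.~Zhang}: \emph{Content of local cohomology, parameter
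ideals, and robust algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018),
7789--7814. References are to the 2016 version, arXiv:1609.07017.

\bibitem[Lec57]{Lec57}
{\sc C.~Lech}: \emph{On the associativity formula for multiplicities}, Ark. Mat.
\textbf{3} (1957), 301--314.

\end{thebibliography}

\end{document}
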